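\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\T}{\mathcal T}
\newcommand{\tN}{\mathsf N}\newcommand{\tU}{\mathsf U}\newcommand{\tB}{\mathsf B}
\newcommand{\Inf}{\mathsf{Inf}}\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\LimInf}{\mathsf{LimInf}}\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\PT}{\textsc{PTime}}\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\ET}{\textsc{ExpTime}}\newcommand{\ES}{\textsc{ExpSpace}}
\newcommand{\poly}{\mathrm{poly}}\newcommand{\Cl}{\mathrm{Cl}}
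\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\title{Resolver Logic:\\The Exact Complexity of Every Quantifier Prefix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Resolver logic quantifies over infinite words and over the strategies that resolve the nondeterminism of quantitative automata. Henzinger, Mazzocchi, and Sara\c{c} showed that a fixed sentence with $d$ quantifier alternations can be checked in $d$-\ET, and left lower bounds open. We determine the complexity of every quantifier prefix. Each prefix is complete for NL, NP, coNP, \PS, $k$-\ET, or $k$-\ES, or is equivalent to parity games, and a scan of the prefix tells which. We also give the classifications for $\Inf$- and $\Sup$-automata and for automata with boundedly many weights. The bound $d$-\ET{} is attained for every $d$, but for other prefixes it is too high by arbitrarily many exponentials. Finally, strategic dominance and hyperproperty inclusion, previously known to be in 2-\ET, are \ET-complete.
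\end{abstract}

\section{Introduction}

A nondeterministic automaton leaves choices open. Each way of making them on the fly, called a \emph{resolver}, yields one deterministic implementation. Many questions about implementations differ only in the order in which resolvers and inputs are chosen. Take the inequality $\A^f(w)\le\B^g(w)$ between the values that two automata give to a word $w$ under resolvers $f$ and $g$. With the prefix $\forall w\,\forall f\,\exists g$ it expresses trace inclusion. With the prefix $\forall f\,\exists g\,\forall w$ it expresses the finer preorder of \emph{strategic dominance}.

Henzinger, Mazzocchi, and Sara\c{c}~\cite{HMS} introduced \emph{resolver logic} to treat such questions uniformly. Their model-checking algorithm spends one exponential on each quantifier alternation. We determine which of these exponentials are necessary. The answer depends on the sorts of the quantifiers and even on their number. For instance, the two alternations around a single word quantifier cost only one exponential together, whereas those around two word quantifiers can cost two.

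\head{Relation to prior work}
The main theorem of~\cite{HMS} gives $d$-\ET{} for $d\ge1$ alternations and \PT{} for none. That paper leaves lower bounds for the logic and its fragments open, and we know of no later improvement. Alternation hierarchies are known for quantified temporal logics~\cite{SVW,LM}, and nonelementary bounds for hyper strategy logic~\cite{BF}. Those lower bounds let the formula grow and use temporal operators. Here the sentence is fixed, and resolvers can be compared only through the values of whole words.

Several of our tools have precedents. Eliminating a universal quantifier is doubly exponential for automatic structures~\cite{HP}, but singly exponential when it ranges over positions of a word~\cite{BFV}. Lemma~\ref{lem:one} is an analogue of the latter fact for branches of a tree. Our lower bounds use Stockmeyer's nested counters~\cite{Sto}. They also test consistency through events that recur infinitely often, an idea found in~\cite{SV,HD,CHP}. Strategic dominance resembles inclusion of tree automata~\cite{Sei} and thorough refinement of modal transition systems~\cite{BKLS}, both \ET-complete.

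\head{Contributions of this paper}
First, we classify all quantifier prefixes, for all four value functions of~\cite{HMS} and arbitrary weights (Theorem~\ref{thm:main}). Second, we do the same for two restricted kinds of automata, where the answers differ (Theorem~\ref{thm:tame}). Third, we settle the complexity of strategic dominance and hyperproperty inclusion (Section~\ref{sec:app}).

\section{Definitional Framework}

\begin{definition}[automaton, resolver]
An \emph{automaton} $\A=(\Sigma,Q,s,\Delta,\mu,\nu)$ has a finite alphabet $\Sigma$, a finite state set $Q$, an initial state $s$, a total transition relation $\Delta\subseteq Q\times\Sigma\times Q$, weights $\mu\colon\Delta\to\mathbb N$ written in binary, and a value function $\nu\in\{\Inf,\Sup,\LimInf,\LimSup\}$. A \emph{resolver} is a map $f\colon\Sigma^*\to Q$ with $f(\varepsilon)=s$ and $(f(u),\sigma,f(u\sigma))\in\Delta$ for all $u,\sigma$. It determines a run on each $w\in\Sigma^\omega$. Applying $\nu$ to the weights of this run gives $\A^f(w)$.
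\end{definition}

In~\cite{HMS} a resolver reads the run so far. This is equivalent, since a resolver can recompute its own run from the letters.

\begin{definition}[resolver logic]
A \emph{sentence} is a sequence of quantifiers over word variables and resolver variables, followed by a Presburger formula $\varphi$, the \emph{matrix}, in the values $\A^f(w)$. Each resolver variable belongs to one automaton. The \emph{model-checking problem} of a fixed sentence asks whether it holds for given automata over a common alphabet.
\end{definition}

We write $E,A$ for existential and universal resolver quantifiers, and $e,a$ for existential and universal word quantifiers. A \emph{prefix} is a word over these four letters in which both sorts occur; otherwise the matrix has no free variables. A \emph{block} is a maximal factor of one polarity. Quantifiers commute within a block, so we always list its word quantifiers first. Thus \emph{prefixes have no factor $Ee$ or $Aa$}. The \emph{dual} prefix exchanges the polarities, which corresponds to negating the sentence.

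A prefix is \emph{complete} for a class if model checking lies in that class for every sentence with this prefix, and is hard for it for some sentence. We read $0$-\ES{} as \PS.

\section{The Complexity of Quantifier Prefixes}\label{sec:main}

We assign to each prefix a \emph{type} $\tN_k$, $\tU_k$, or $\tB_k$, and call $k$ its \emph{rank}. Intuitively, the type says that the formula, its negation, or both have nondeterministic tree automata of $k$-fold exponential size. Duality exchanges $\tN_k$ and $\tU_k$.

\begin{definition}[core, type]
Up to duality, every prefix ends in exactly one of the following ways. The indicated suffix is its \emph{core}.
\begin{itemize}
\item[(W)] A suffix $Ea\tau$ with $\tau\in\{e,a\}^*$. Its type is $\tN_0$ if $\tau$ is empty, and $\tN_1$ otherwise.
\item[(R)] A longest suffix in $E^*a\{E,A\}^+$. Its type is $\tU_0$ if it has no $E$, and $\tB_1$ otherwise.
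\end{itemize}
The remaining quantifiers are added from right to left, and change the type as follows.
\[
\begin{array}{c|cccc}
 &E&e&a&A\\\hline
\tN_k&\tN_k&\tN_k&\tB_{k+1}&\tU_{k+1}\\
\tB_k&\tN_k&\tN_k&\tU_k&\tU_k\\
\tU_k&\tN_{k+1}&\tB_{k+1}&\tU_k&\tU_k
\end{array}
\]
A prefix $\pi$ of rank $k\ge1$ is \emph{branching} if the suffix starting at its first resolver quantifier contains the core and already has rank $k$. Let $\Cl(\pi)$ be $k$-\ET{} if $\pi$ is branching, and $(k-1)$-\ES{} otherwise. Let $r(\pi)$ be the number of blocks that remain when we keep only the resolver quantifiers preceding the last word quantifier.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\pi$ be a prefix.
\begin{enumerate}
\item If $\pi$ has no alternation, it is NL-complete.
\item Let $\pi=e^iE^ja\tau$ with $i\ge0$, $j\ge1$, and $\tau\in\{e,a\}^*$. If $j\ge2$, it is \PS-complete. If $j=1$, it is NP-complete for nonempty $\tau$, and polynomial-time Turing equivalent to solving parity games for empty $\tau$. The dual prefixes have the complementary complexity.
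\item Every other prefix has positive rank. It is complete for $\Cl(\pi)$ if $r(\pi)\le1$, and for the larger of $\Cl(\pi)$ and $r(\pi)$-\ET{} if $r(\pi)\ge2$.
\end{enumerate}
The upper bounds allow any mixture of value functions. The lower bounds hold for $\LimSup$-automata alone and for $\LimInf$-automata alone.
\end{theorem}

Polynomial-time algorithms for parity games have recently been announced (see~\cite{PG}). With them, the parity-game case is \PT-complete. Our proofs do not use them.

\begin{theorem}\label{thm:tame}
On restricted inputs, item 1 is unchanged, and items 2 and 3 become the following.
\begin{enumerate}
\item[(a)] For $\Inf$- and $\Sup$-automata, the prefixes of item 2 are \PT-complete for empty $\tau$ and NP-complete otherwise. Those of item 3 are $\Cl(\pi)$-complete.
\item[(b)] For automata with at most $b$ distinct weights, the prefixes of item 2 are \PT-complete. Those of item 3 are $\Cl(\pi)$-complete, where every core (W) now has type $\tN_0$. The upper bounds hold for every fixed $b$, and the lower bounds for some $b$ depending on $\pi$.
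\end{enumerate}
The lower bounds hold for each permitted value function alone.
\end{theorem}

Our algorithms only evaluate the matrix on polynomially many tuples of weights. So, apart from NL, the upper bounds persist when an existential matrix with boundedly many quantifiers is part of the input, as in~\cite{HMS}.

\begin{example}
In $eaeaE$ the core $aE$ has type $\tB_1$, and the longer suffixes have types $\tN_1,\tB_2,\tN_2$. This prefix is not branching, so it is \ES-complete. Further examples follow, with $m\ge1$.
\begin{center}\small
\begin{tabular}{l|l|lll}
prefix&bound in~\cite{HMS}&general&$\Inf$, $\Sup$&bounded\\\hline
$EEa$&\ET&\PS&\PT&\PT\\
$Eaa$&\ET&NP&NP&\PT\\
$AEa$&2-\ET&2-\ET&\ET&\ET\\
$aEaa$&2-\ET&\ES&\ES&\PS\\
$e(AE)^m$&$2m$-\ET&\multicolumn{3}{c}{\PS}\\
$(ea)^mE$&$2m$-\ET&\multicolumn{3}{c}{$(m-1)$-\ES}
\end{tabular}
\end{center}
\end{example}

The prefixes $EaA$, $E\,aa\,E$, $E\,aa\,ee\,A$, $E\,aa\,ee\,aa\,E,\dots$ are branching, and their rank equals their number of alternations. Together with the upper bound of~\cite{HMS}, this gives the following.

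\begin{corollary}
For every $d\ge1$ and each of the four value functions, some fixed sentence with $d$ alternations has a $d$-\ET-complete model-checking problem.
\end{corollary}

\section{Model Checking Resolver Logic}\label{sec:mc}

Theorems~\ref{thm:main} and~\ref{thm:tame} follow from the four propositions of this section. We outline the constructions here and give the proofs in the appendix.

\subsection{Upper Bounds}

\head{Trees}
As in~\cite{HMS}, an assignment is a labeling of the tree $\Sigma^*$. A resolver contributes its current state and last weight. A word contributes a bit that \emph{marks} its prefixes. We abbreviate nondeterministic parity tree automata by NPTA, nondeterministic B\"uchi word automata by NBA, and deterministic parity word automata by DPA.

A quantity has \emph{level $k$} if it is at most $k$-fold exponential in a polynomial of the input size. Thus level 0 means polynomial. A formula \emph{lies in} $\tN_k$ if an NPTA for its satisfying assignments can be computed in time of level $k$. It lies in $\tU_k$ if its negation lies in $\tN_k$, and in $\tB_k$ if it lies in both.

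\head{A Single Word Quantifier}
Once each subtree is annotated with the states that accept it, a formula can be evaluated deterministically along a single word.

\begin{lemma}\label{lem:one}
Let $\psi$ be a boolean combination of NPTAs with $N$ states in total, whose boolean function can be evaluated in space $\poly(N)$.
\begin{enumerate}
\item[(a)] Both $\exists w\,\psi$ and $\forall w\,\psi$ have NPTAs with $2^{\poly(N)}$ states and $\poly(N)$ priorities.
\item[(b)] If the trees encode only a fixed number of word variables $\bar z,w$, then $\exists\bar z\,\forall w\,\psi$ can be decided in space $\poly(N)$.
\end{enumerate}
\end{lemma}

\head{Narrow Automata}
With many weights, checking limit values on all branches can take exponential memory. This memory does not affect which trees a state accepts. We therefore track a second parameter.

\begin{definition}[width]
An NPTA has \emph{width} at most $N$ if it has at most $N$ priorities and comes with the following data.
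\begin{itemize}
\item A partition of its states into at most $N$ \emph{classes}, such that all states of a class $\kappa$ accept the same language $K_\kappa$.
\item For each $\kappa$, an NBA $\mathcal P_\kappa$ with at most $N$ states and the following property. For every tree and every branch, the tree is in $K_\kappa$ iff one can name, for each subtree hanging off the branch, a class accepting it, so that $\mathcal P_\kappa$ accepts the resulting sequence of labels, directions, and classes.
\end{itemize}
A formula lies in $\tN_k^\circ$ if an NPTA for it, with width of level $k$, can be computed in time of level $k+1$.
\end{definition}

\begin{lemma}\label{lem:width}
Let $\psi\in\tN^\circ_k$.
\begin{enumerate}
\item[(a)] $\exists x\,\psi\in\tN_k^\circ$ for $x$ of either sort, and $\neg\psi\in\tN^\circ_{k+1}$.
\item[(b)] $\forall w\,\psi\in\tN_{k+1}$, and $\forall\bar w\,\psi\in\tN_{k+2}$ for every tuple $\bar w$ of word variables.
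\item[(c)] If $\psi$ has no free resolver variable, an NPTA for it with size of level $k$ can be computed in time of level $k+1$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:upper}
The upper bounds for item 3 in Theorems~\ref{thm:main} and~\ref{thm:tame} hold.
\end{proposition}

\subsection{Lower Bounds}

Two players compare cells of a Turing machine computation by descending through nested addresses. No resolver can observe the run of another. We therefore let the last two word variables read off all earlier choices.

\begin{proposition}\label{prop:lower}
In each of the three settings, every prefix $\pi$ of item 3 is $\Cl(\pi)$-hard.
\end{proposition}

With limit values the game can be restarted infinitely often. A single word can then compare two addresses, one bit per round.

\begin{proposition}\label{prop:restart}
Every prefix with $r(\pi)\ge2$ is $r(\pi)$-\ET-hard, both for $\LimSup$-automata and for $\LimInf$-automata.
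\end{proposition}

The remaining prefixes amount to graph searches and games on graphs.

\begin{proposition}\label{prop:small}
Items 1 and 2 hold as stated in Theorems~\ref{thm:main} and~\ref{thm:tame}.
\end{proposition}

\section{Applications}\label{sec:app}

The prefix $AEa$ is 2-\ET-complete in general. Its two main instances in~\cite{HMS} are easier, because their matrices give the opponent a positional strategy.

\subsection{Checking Strategic Dominance}
We write $\A\trianglelefteq\B$ for $\forall f\,\exists g\,\forall w:\A^f(w)\le\B^g(w)$.

\begin{theorem}\label{thm:dom}
For every pair of value functions, deciding $\A\trianglelefteq\B$ is \ET-complete. Hardness holds with weights $0$ and $1$.
\end{theorem}

\subsection{Checking Hyperproperty Inclusion}
An automaton $\A$ specifies the hyperproperty $H_\A=\{\A^f\mid f\text{ is a resolver of }\A\}$.

\begin{theorem}\label{thm:hyper}
Deciding $H_\A\subseteq H_\B$ is in \ET{} for every pair of value functions. It is \ET-hard whenever the two value functions agree, already with weights $0$ and $1$.
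\end{theorem}

\section{Conclusion}

We determined the model-checking complexity of every quantifier prefix of resolver logic, and showed that strategic dominance and hyperproperty inclusion are \ET-complete. The classification concerns the hardest matrix for each prefix, and Section~\ref{sec:app} shows that particular matrices can be easier. We have not treated limit-average or discounted values, or the extension of the logic by partial resolvers.

\section*{Appendix: Omitted Proofs}

\subsection*{Conventions and Standard Facts}

For upper bounds we assume $|\Sigma|\le2$. Otherwise, encode the letters by the complete prefix code $0,10,\dots,1^{|\Sigma|-2}0,1^{|\Sigma|-1}$ and let each automaton choose its transition on the last bit. The other bits get its least weight (for $\Sup$, $\LimSup$) or its greatest weight (for $\Inf$, $\LimInf$). Next, let each $\Inf$- or $\Sup$-automaton store and emit the extremal weight seen so far. It becomes a $\LimSup$-automaton with eventually constant weights. Neither step changes the truth of a sentence.

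The \emph{color} of a word is the vector of its values under the resolvers in scope. There are polynomially many colors, and an NBA of polynomial size checks the color of a branch. We call inputs \emph{tame} if they are restricted as in either part of Theorem~\ref{thm:tame}. Well-formedness of assignment trees is a safety condition of polynomial size, which we impose tacitly. We use the following facts.
\begin{itemize}
\item[(F1)] An alternating parity tree automaton with $N$ states has an equivalent NPTA with $2^{\poly(N)}$ states and $\poly(N)$ priorities~\cite{MS,Pit}. This covers complementation, and also word automata.
\item[(F2)] A boolean combination of NBAs with $N$ states in total has a DPA with $2^{\poly(N)}$ states and $\poly(N)$ priorities: determinize each NBA~\cite{Pit} and keep a latest appearance record of their priorities~\cite{Tho}. In particular, intersecting NPTAs with $p$ priorities in total costs a factor $2^{\poly(p)}$ beyond the product.
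\item[(F3)] Parity games, and hence NPTA emptiness, are in $\mathrm{NP}\cap\mathrm{coNP}$ and solvable in quasipolynomial time~\cite{Cal}. Games whose objective is a boolean formula about the recurring vertices are in \PS~\cite{HD}. Rabin games are determined, and the player with the Rabin objective needs only positional strategies, also on countable graphs~\cite{Kla}.
\end{itemize}
The constructions in (F1) and (F2) take time polynomial in their input and in $2^{\poly(N)}$. For word automata of size $\poly(N)$, and boolean functions evaluable in space $\poly(N)$, their transitions can be computed in space $\poly(N)$.

\subsection*{Proofs of Section~\ref{sec:mc}}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
(a) Annotate each node by listing, for each child, the states that accept the subtree at that child when $w$ marks none of its nodes. An alternating automaton with $O(N)$ states checks the annotation. It starts the given automata from the listed states and their duals from the other states.

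A given NPTA accepts the tree with $w$ marked iff it has an accepting run along $w$ that sends a listed state to each child off $w$. An NBA with $O(N^2)$ states recognizes this property of the annotated branch. By (F2), a DPA $\D$ evaluates $\psi$ along $w$. Now guess the annotation, check it using (F1), and run $\D$ on one guessed branch or on all branches.

(b) A tree for $\bar z$ consists of at most $|\bar z|$ marked branches and of blank subtrees. All nodes of blank subtrees have the same annotation, which we compute by solving parity games. We guess the marked part with its annotation, depth by depth, as an infinite word.

A run of an NPTA has at most $|\bar z|$ states per depth in the marked part. So acceptance from a given state at a given marked node is recognized by an NBA with $\poly(N)$ states. An alternating word automaton with $\poly(N)$ states therefore checks the annotation, and we apply (F1) to it. In parallel we run $\D$ on each marked branch. At each entrance to a blank subtree, a search for a rejecting lasso tests whether $\D$ accepts all its branches. All states have $\poly(N)$ bits, so we can guess an accepting lasso in space $\poly(N)$.
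\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Let $\T$ be the NPTA for $\psi$, with $L$ states and width $N$.

(a) Projection keeps the classes, and $\mathcal P_\kappa$ guesses the erased labels. For an intersection, take pairs of classes and products of the NBAs. The memory added by (F2) does not affect the language of a state, since acceptance is prefix-independent. Note also that every NPTA has width polynomial in its size.

For complementation, recall the acceptance game, in which one player chooses transitions and Pathfinder chooses directions. A tree is rejected from all states in a set $R$ iff Pathfinder has a positional strategy winning from all of them. Such a strategy labels each node with a map from transitions to directions. It wins iff on no branch a compatible sequence of transitions from $R$ is accepting. The complement automaton guesses the strategy and checks this with a DPA from (F2). It has $2^{\poly(L)}$ states and $\poly(L)$ priorities.

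Include a starting state for every $R$, and let each state also store the set currently reached by compatible sequences. By prefix-independence, a state accepts exactly the trees rejected from all states of its stored set. So the new classes are sets $J$ of old classes, with languages $K'_J=\bigcap_{\kappa\in J}\overline{K_\kappa}$.

Let $\mathcal P'_J$ accept a branch with named sets $J_0,J_1,\dots$ iff no $\mathcal P_\kappa$ with $\kappa\in J$ accepts it with any choice of classes $\kappa_i\notin J_i$. By (F2), $2^{\poly(N)}$ states suffice. If the hanging subtrees lie in the $K'_{J_i}$, acceptance implies membership in $K'_J$. For the converse, name the largest possible sets $J_i$.

(b) Let $S^*(u)$ be the set of classes that accept the subtree at $u$ with all marks erased. It does not depend on any word variable. Call an annotation $S$ \emph{sound} if $S(u)\subseteq S^*(u)$ for all $u$.

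We define the \emph{cut automaton} $\C$ on annotated trees. It follows the marked nodes, using the transitions that $\T$ induces on classes. On each marked branch, at a guessed point after the last splitting of marked branches, it switches to $\mathcal P_\kappa$ for its current class $\kappa$. Whenever it sends a class to an unmarked node $u$, it only checks membership in $S(u)$. It has $\poly(N)$ states and is monotone in $S$. For $S=S^*$ it agrees with $\T$. Thus $\forall\bar w\,\psi$ holds iff $\forall\bar w\,\C$ holds for some sound $S$.

We claim that an NPTA with $(2L)^{\poly(N)}$ states and $\poly(N)$ priorities checks soundness. It keeps a list of states of $\T$ from distinct classes. At $u$ it appends a state for each class of $S(u)$ not yet represented. Then it chooses a transition for each entry, ignoring marks. In each child it deletes the entries whose class occurs earlier in the list.

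On each branch, every entry that is never deleted must satisfy the parity condition. This is a conjunction of $N$ parity conditions, to which we apply (F2). Indeed, let position $i$ emit the priority of its entry, or a top even priority if it is empty or a position $\le i$ was just deleted. The position of a surviving entry eventually stabilizes, so these conditions express the requirement.

If $S$ is sound, every entry can follow an accepting run. Conversely, in an accepting run of the checker, each entry traces a partial run of $\T$ whose infinite branches are accepting. This partial run stops only where an older entry has the same class. Use induction on the depth and order of creation. At each stopping point the older entry's state accepts the subtree, and hence so does every state of its class. The partial run thus extends to an accepting run. This proves the claim.

By Lemma~\ref{lem:one}, $\forall w\,\C$ has an NPTA of level $k+1$ with $\poly(N)$ priorities. By two complementations, $\forall\bar w\,\C$ has an NPTA of level $k+2$ whose number of priorities has level $k+1$. Intersect with the checker and project $S$ away.

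(c) Here $S^*$ is constant. Compute it by (F3) and substitute it into $\C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Call a subformula \emph{good} if it lies in the class named by its type.

\head{From a good subformula to the sentence}
Adding a quantifier preserves goodness. The entries of the type table that keep the rank are projections. The entries $\tB_{k+1}$ follow from Lemma~\ref{lem:one}(a). The other two are a complementation followed by a projection. By (F3), a good sentence of rank $k\ge1$ is decided in $k$-\ET.

If the prefix is not branching, the rank first becomes $k$ at a word quantifier, which is preceded only by word quantifiers of one polarity. Its scope is a formula of rank $k-1$, or the formula $\chi$ below. Given automata of level $k-1$ for this scope, Lemma~\ref{lem:one}(b) yields $(k-1)$-\ES, using duality and a dummy variable if necessary.

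\head{Simple cores}
Consider a core (W) with nonempty $\tau$. After its resolver quantifier, the truth of the formula depends only on the colors of the free words and on the set of colors that occur. An alternating automaton with polynomially many states guesses these data in its first transition and checks each item separately. By (F1) and projection the core lies in $\tN_1$. With boundedly many weights, this automaton has boundedly many states, so the core lies in $\tN_0$.

The matrix and its negation lie in $\tN_0$: guess and verify the colors of all words. Hence a core (R) without $E$ is good. For any core (R), let $\chi$ be the scope of the last word quantifier $\forall w$. It is a boolean combination, evaluable in polynomial time, of polynomially many statements of two forms:
\begin{itemize}
\item a given word variable has a given color;
\item some resolver of a given automaton takes given values on the word variables.
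\end{itemize}
Each lies in $\tN_0$, and those of the second form depend only on the words. If the core starts with $a$, it is therefore good by Lemma~\ref{lem:one}.

\head{The remaining cores}
These have the form $\exists\bar g\,\forall w\,\chi$ with nonempty $\bar g$, where $\chi$ is the matrix in case (W). Let $\bar z$ be the free word variables. For colors $\bar d$ of $\bar z$ and $c$ of $w$, consider the condition
\[
\text{$\chi$ holds with these colors, and $c=d_i$ whenever $w=z_i$.}
\]
It depends only on the words. By the proof of Lemma~\ref{lem:one}, it is checked along $w$ by a DPA $\D_{\bar d,c}$ of level 1, with priorities below some polynomial $2p$. This DPA reads an annotation determined by $\bar z$.

The \emph{guide} consists of that annotation and the states of all $\D_{\bar d,c}$ at each node. It is determined by $\bar z$, and is checked by an NPTA of level 1 with polynomially many priorities. In case (W) no guide is needed. The marks along $w$ are eventually constant, so a priority in $\{0,1\}$ can be read off the current marks.

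Let $\Omega_{\bar d}$ be the set of branches on which the recorded priorities of $\D_{\bar d,c}$ are accepting, where $c$ is the color of the branch. Then $\forall w\,\chi$ holds iff, for some $\bar d$, all branches are in $\Omega_{\bar d}$. The set $\Omega_{\bar d}$ is prefix-independent and has an NBA of polynomial size. Let $\T$ read a guided tree, guess $\bar d$ and $\bar g$, and run a DPA for $\Omega_{\bar d}$ on all branches. Its size has level 1. Its width has level 0, because all reachable states of the DPA are equivalent and the NBA can replace the DPA on a single branch.

For tame inputs, $\Omega_{\bar d}$ has a DPA of polynomial size. Keep a latest appearance record of the boundedly many weight vectors of the automata that were originally $\LimInf$ or $\LimSup$. At each step it emits a bounded hit position $\ell$ and a set of vectors. At the greatest recurring $\ell$, this set is eventually the set of recurring vectors. Together with the current weights of the other automata, it gives a candidate color, which is eventually correct at that $\ell$. For each $\ell$, store the last candidate $c$ emitted with it and the greatest priority of $\D_{\bar d,c}$ since then. When $\ell$ is emitted, output the stored priority plus $2p\ell$, and reset this entry.

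So for tame inputs $\T$ has polynomially many states, and a core (W) lies in $\tN_0$. For a core (R), intersect $\T$ or its complement with the guide checker and project. This gives $\tB_1$ and completes the tame case.

\head{Arbitrary inputs}
The same construction puts a core (W) in $\tN_0^\circ$. For a core formula $\gamma$ of kind (R), it gives $\gamma\in\tN_1$ and, by the proof of Lemma~\ref{lem:width}(a), $\neg\gamma\in\tN_1^\circ$.

We also have $\forall\bar w\,\gamma\in\tN_2$. In an unmarked subtree the guide is determined by its value $\theta$ at the root. Annotate each node with all pairs $(\theta,\kappa)$ such that the class $\kappa$ of $\T$ accepts its subtree, with marks erased and the guide generated from $\theta$. This annotation is independent of the words. An alternating automaton with exponentially many states checks it, and hence so does an NPTA of level 2. Given the annotation, we may replace $\T$ by its cut automaton, which has polynomially many states. As in the tame case, $\gamma$ and $\neg\gamma$ then have NPTAs with exponentially many states. Projecting $\bar w$ from the latter and complementing proves the claim. If $\gamma$ has no free resolver, the annotation is constant and computable in exponential time, so $\gamma$ is good.

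If a core (R) is preceded by $e$, that longer subformula lies in $\tN_1$ and is good, and we are done. Exclude this case. Let $\psi$ be the longest subformula consisting of whole blocks in which every block before the last word quantifier contains a resolver quantifier. Let $s\le r(\pi)$ be the number of those blocks. By duality, assume that $\psi$ starts existentially. Either $\psi=\gamma$ and $s=1$, or $\psi$ has type $\tN_{s-1}$ and lies in $\tN^\circ_{s-1}$ by Lemma~\ref{lem:width}(a). In both cases
\[
\neg\psi\in\tN_s^\circ\qquad\text{and}\qquad\forall\bar w\,\psi\in\tN_{s+1}.
\]

Suppose that a resolver is quantified outside $\psi$. Then the sentence has a subformula $\exists x\,\forall\bar w\,\psi$, where $\bar w$ is a nonempty tuple of word variables. We show that it is good. If $|\bar w|=1$ and $\psi\ne\gamma$, its type is $\tN_s$, and Lemma~\ref{lem:width}(b) applies. Otherwise it lies in $\tN_{s+1}$, which is its type if $x$ is a resolver. If $x$ is a word, its type is $\tB_{s+1}$, and its negation $\forall x\,\exists\bar w\,\neg\psi$ lies in $\tN_{s+1}$ by Lemma~\ref{lem:width}(a,b). We obtain $\Cl(\pi)$.

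Suppose instead that no resolver is quantified outside $\psi$. If $\psi=\gamma$, it is good. Otherwise Lemma~\ref{lem:width}(c) provides, in $s$-\ET, an automaton of the size named by its type, and we finish within $\Cl(\pi)$. This suffices for $s\ge2$. For $s=1$ the core is (W). The classes of $\T$, their transitions, and the NBAs $\mathcal P_\kappa$ can then be written down in polynomial time. Whether a class accepts the blank tree is a game on the product of the automata for $\bar g$, with a set of colors as objective. By (F3) it is solved in \PS, which is contained in $\Cl(\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We view a sentence as a game in which each variable is chosen by its \emph{owner}. Unused quantifiers are ignored, so hardness passes from a subsequence to the whole prefix. The classes $\Cl(\pi)$ are closed under complement, so we may dualize freely.

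\head{Monotone automata}
Our states carry a \emph{tag} in $\{0,\dots,c-1\}$, with $c$ depending only on $\pi$, and a \emph{number}. Neither decreases along transitions, and the value of a run is the final pair. Matrices only test tags and compare numbers for equality. To realize this with $\Sup$, $\LimSup$, or $\LimInf$, give a transition the weight $c\cdot\text{number}+\text{tag}$ of its target. For $\Inf$, first reverse both orders. Numbers are $0$ unless mentioned, in which case there are at most $c$ weights.

We allow a resolver to choose among several initial states. To remove this feature, make the choice on an extra, fixed first letter. Any other first letter leads to a reserved tag, and the owner of the first word with this tag loses.

An automaton \emph{announces} a letter by choosing it and storing it in its state before reading it. A \emph{token} announces each next letter and dies when a different letter is read. Under any resolver, a token survives on exactly one infinite word.

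\head{Absorbing words into a resolver}
Suppose that $\psi$ has only word quantifiers and uses only tags on the words $\bar u$. Then
\begin{equation}\label{eq:absorb}
\exists\bar u\,\exists h\,\forall w\,\psi\quad\text{is equivalent to}\quad\exists h'\,\forall w\,\psi'
\end{equation}
for a new automaton and a formula $\psi'$ with the same quantifiers as $\psi$. The new automaton simulates that of $h$ and carries one token for each $u_i$. It initially chooses a table of the tags of all resolvers on $\bar u$. Its tag records the table, the dead tokens, and the old tag; these triples can be ordered monotonically. The formula $\psi'$ evaluates $\psi$ using the table. It also requires that, if token $i$ survives on $w$, the tags on $w$ are those tabulated for $u_i$. This forces the table to be correct and proves~\eqref{eq:absorb}.

\head{Encoding computations}
Let $k$ be the rank, $N_1=n$, and $N_{j+1}=2^{N_j}$. Fix a Turing machine $M$ for a $\Cl(\pi)$-complete problem that always halts, after at least one step, and uses at most $N_k$ cells. Here $n$ exceeds the input length and is polynomial in it. If $\pi$ is branching, $M$ is alternating with binary choices~\cite{CKS}. Otherwise it is deterministic.

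A \emph{$0$-frame} is a single letter, which is its own head and end. For $1\le j\le k$, a \emph{$j$-frame} consists of a head letter, a nonempty sequence of $(j-1)$-frames called its children, and an end letter. Heads and ends display $j$. Each head has a flag \emph{last}. For $j<k$ it also has fields \emph{now} and \emph{next}, which are cell contents if $j=k-1$ and bits otherwise. For $1\le j<k$, the \emph{address} of a $j$-frame is the binary number spelled by the now fields of its children.

A \emph{transcript} is a word $d_1R_1\cdots d_mR_m$, with binary \emph{choice letters} $d_i$ and $k$-frames $R_i$, that satisfies the following.
\begin{itemize}
\item Every $1$-frame has $n$ children. The flag is set exactly on last children and on $R_m$.
\item For $1\le j<k$, the first $j$-frame has address $0$, and a $j$-frame is last iff its address consists of ones. The next fields of its children spell its address plus one, with overflow dropped.
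\item The now fields of the children of $R_1$ spell the initial configuration. In each $R_i$, the next fields of the children spell a successor of their now fields, namely the $d_i$th one if the configuration is universal. This successor is accepting iff $i=m$.
\end{itemize}
A deterministic finite automaton (DFA) of polynomial size recognizes transcripts.

For deterministic $M$, a \emph{design} is the set of prefixes of one transcript. For alternating $M$, it is a nonempty prefix-closed set of prefixes of transcripts, in which each incomplete transcript has both one-letter extensions if a choice letter is due, and exactly one otherwise. A frame of a design is a complete frame ending at one of its nodes. Suppose that a $j$-frame $y$ is the $i$th child of its possibly unfinished parent, and that the $(j+1)$-frame preceding this parent has an $i$th child $x$. We call $y$ a \emph{defect} if $\mathrm{now}(y)\ne\mathrm{next}(x)$.
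\begin{itemize}
\item[($*$)] Suppose that no defect ends at a proper prefix of a node $t$. Then, for $j\ge1$, each $j$-frame in $t$ has at most $N_j$ children, and exactly $N_j$ if it is complete. For $j<k$, the address of a complete one is its index among its siblings, counted from $0$.
\end{itemize}
This follows by induction on $j$. If complete $j$-frames have $N_j$ children, then the absence of defects makes their addresses count $0,1,2,\dots$ modulo $N_{j+1}$. The parent ends exactly after the address $N_{j+1}-1$.

By ($*$), every branch of a design without defects spells a computation of $M$, and is therefore finite and accepting. So $M$ accepts iff some design has no defect, and such a design is finite.

\head{The comparison game}
Builder chooses a design. Critic chooses $j<k$ and a $j$-frame $y_j$ in it. Let $x_{j+1}$ be the $(j+1)$-frame preceding the parent of $y_j$. If there is none, Critic loses. If $j=0$, Critic wins iff $y_0$ is a defect. Otherwise the frames
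\[
x_j,\ y_{j-1},\ x_{j-1},\ \dots,\ y_1,\ x_1
\]
are chosen in this order, with $x_i$ a child of $x_{i+1}$ and $y_i$ a child of $y_{i+1}$. The player choosing $x_i$ makes \emph{claim $i$}. The moves may be distributed between the players in any fixed way in which $y_{i-1}$ is chosen by the opponent of that player.

Claim 1 \emph{fails} if $x_1,y_1$ have different addresses. Claim $i\ge2$ fails if $x_{i-1},y_{i-1}$ have different now fields. The author of the lowest failed claim loses. If none fails, Critic wins iff $\mathrm{now}(y_j)\ne\mathrm{next}(x_j)$.

When ($*$) applies to the end of $y_j$, either player can play as follows. Choose $x_i$ with the same index as $y_i$. When choosing $y_{i-1}$, take a digit at which the addresses of $x_i,y_i$ differ, if there is one. If all pairs $x_i,y_i$ have equal indices, no claim fails, and Critic wins iff $y_j$ is a defect. Otherwise, the least $i$ with unequal indices is the lowest failed claim, and it is the opponent's. Hence Builder wins with a design without defects. Against any other design, Critic wins by choosing an earliest defect. So Builder wins iff $M$ accepts.

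\head{Assigning moves to quantifiers}
Let $k\ge2$. We find quantifiers, ordered from left to right as
\[
X_k<Y_{k-1}\le X_{k-1}<\dots<Y_1\le X_1<h,
\]
with the following properties.
\begin{itemize}
\item The owners of $X_i$ and $Y_{i-1}$ differ, and so do those of $X_1$ and the resolver $h$.
\item If $Y_i=X_i$, it is a resolver. Moreover, $X_k$ is a resolver iff $\pi$ is branching.
\item There are distinct word quantifiers $u,v<h$ with $u\ge X_1$, $v\ge Y_1$, and $v\ne X_1$.
\end{itemize}

We first treat the core. If a core (R) is preceded by $A$, drop the trailing resolvers. This leaves a core (W) and preserves the types from that $A$ outward. Temporarily replace a core (W) of type $\tN_0$ by $eeE$, and one of type $\tN_1$ by $eeA$. Name the new quantifiers $v,u,h$. In the second case put $Y_1=v$ and $X_1=u$.

Every other core (R) is preceded by a word quantifier $q$. If its type is $\tU_0$, let $u=q$, let $v$ be its $a$, and let $h$ be one of its $A$'s. If its type is $\tB_1$, let $v=Y_1=q$ and let $u$ be its $a$. If an $E$ follows $u$, take it as $h$ and put $X_1=u$. Otherwise take an $A$ as $h$, and an $E$ of the core as $X_1$.

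Each remaining $X_i$ is the quantifier at which the rank becomes $i$. For $i<k$, let $Y_i$ be the quantifier just before it if the type there is $\tB_i$, and $Y_i=X_i$ otherwise. The type table gives all the properties, except that $X_k$ may be a word although $\pi$ is branching. In that case take a resolver quantifier to its left as the new $X_k$. If their owners differ, also take the old $X_k$ as the new $Y_{k-1}$.

Builder owns $X_k$, which chooses the design. Critic's first move is made by $Y_{k-1}$, whatever $j$ is. The later frames $x_i,y_i$ are chosen by $X_i,Y_i$.

\head{The automata}
Add a letter $\#$. A word $t\#\cdots$, with no $\#$ in $t$, \emph{points} to $t$. Every automaton keeps tag $0$ until the first $\#$. It then enters a sink whose positive tag \emph{reports} boundedly many bits about $t$.

A word variable chooses a frame or a transcript by pointing to its end. In addition, $v$ must point to the end of $y_1$ and $u$ to the end of $x_1$. If $j=0$, then $v$ must point to $y_0$ and $u$ is unconstrained. Resolver variables choose as follows; one that makes two moves uses the product automaton.
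\begin{itemize}
\item $X_k$ announces all letters other than choice letters, and reports whether $t$ is in the resulting design. We restrict it to the states of the transcript DFA from which a design can be continued. These are computed by solving a safety game. If no design exists, $M$ rejects and the reduction is trivial.
\item $Y_{k-1}$ chooses $j$ initially and announces the choice letters. It selects one $j$-frame upon reading its head, at the latest the first one inside the $k$-frame flagged last. It reports $j$, and whether $t$ obeys the announcements and lies in the selected frame.
\item For any other choice of an $i$-frame, the resolver selects one child of \emph{every} $(i+1)$-frame upon reading the child's head, at the latest the child flagged last. It reports whether $t$ lies in a selected frame.
\end{itemize}
Every legal move can be made in this way. Conversely, every resolver makes a legal move. The only exception is that $Y_{k-1}$ may select nothing in an infinite design, which occurs under neither of the winning strategies above.

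The automaton of $h$ carries a token for each word variable. A token \emph{stops} at $t$ if it is alive there and announces $\#$. The automaton reports which tokens stop. Call $h$ \emph{faithful} if each token stops where its variable points. The matrix can test this, and a faithful $h$ exists whenever all words contain $\#$. While reading one pointed node, a faithful $h$ knows which prefixes of it the other variables point to. It runs boundedly many finite automata of polynomial size on this marked word and reports their verdicts.

The matrix applies the first relevant rule below.
\begin{enumerate}
\item The owner of the first word without $\#$ loses.
\item If $h$ is not faithful, its owner loses.
\item Check the words among $X_k,Y_{k-1},Y_{j-1},\dots,Y_1,v$ in this order. The owner of the first illegal one loses. If $x_{j+1}$ does not exist, Critic loses. If $j\ge1$, check the words among $X_j,\dots,X_1,u$ in the same way.
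\item The owner of $h$ wins iff $h$ reports an accepting run, along $v$, of an automaton recognizing that this player wins the comparison game.
\end{enumerate}

Rule 3 can be read from the tags. A legal pointer to a frame ends in the right kind of letter, and lies in the design and in all earlier frames of its own sequence, $x$ or $y$. For a design or frame chosen by a resolver, that resolver reports membership. For one chosen by a word, $h$ checks membership with a DFA along that word. Likewise, DFAs check that a word $X_k$ points to a transcript and, along a legal $v$, check existence of and membership in $x_{j+1}$.

Rule 4 needs only a nondeterministic automaton of polynomial size. For $j\ge1$, the owner of $h$ opposes claim 1. This player wins iff the two $n$-bit addresses differ, which is witnessed by one guessed digit, or a condition on boundedly many heads holds. For $j=0$, the automaton guesses an index, stores the corresponding letter of the preceding $1$-frame, and compares it with $y_0$. This works for either owner.

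A player who follows a winning strategy of the comparison game, and chooses $h$ faithfully if they own it, is never blamed by rules 1--3. So the sentence has the same winner as that game.

\head{Restoring the core}
A temporary suffix $eeE$ is turned into $Ea$ by~\eqref{eq:absorb}.

For a temporary suffix $eeA$, the existential player makes claim 1. Give $h$ to this player instead. For $j\ge1$, let rule 4 check only the condition on heads. In addition, $h$ may highlight one $1$-frame on the path of each of the tokens for $u$ and $v$. To win by rule 4 with $j\ge1$, both tokens must stop at the ends of their highlighted frames.

Suppose that $t$ ends in the $i$th child of a highlighted frame, where $1\le i\le n$, with now field $b$. Then $h$ \emph{offers} the \emph{literal} $\ell=2i+b$ at $t$: on $t\#$ it outputs the number $\ell$ and a tag naming the tokens concerned. Write $\bar\ell=2i+1-b$ for the complementary literal. The two addresses agree iff no complementary literals are offered. Equivalently, every literal offered for $u$ is offered for $v$. These conditions have prefixes $aa$ and $ae$, and both hold if nothing is highlighted. Conjoin one of them to the matrix and apply~\eqref{eq:absorb}. We obtain $Eaa$ or $Eae$, one of which is a subsequence of the core. This is the only use of numbers, and it does not occur in the setting of boundedly many weights.

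\head{Rank 1}
For $k=1$ only $j=0$ occurs. With $Y_0=v$, the construction shows that $EaE$ and $EaA$ are \ET-hard. By the dual of~\eqref{eq:absorb}, so is $EAe$.

Let $\pi$ be branching. If some word quantifier lies between two resolver quantifiers, then $\pi$ contains $EaE$, $EaA$, or a dual, since it has no factor $Ee$ or $Aa$. Otherwise its resolver quantifiers are consecutive and its core is (W). A core of type $\tN_1$ would put $\pi$ in item 2. So the resolver quantifiers alternate, and $\pi$ contains $EAe$ or its dual.

If $\pi$ is not branching, it starts with a word quantifier, say $e$. It contains $eA$ or $aE$, since otherwise it belongs to item 1 or 2. The prefix $aE$ expresses universality of a nondeterministic finite automaton on the pointed nodes, which is \PS-hard.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:restart}]
Let $r=r(\pi)$. Up to duality, $\pi$ has a subsequence $\rho Ea$, where $\rho E$ is an alternating sequence of $r$ resolver quantifiers. The prefix $\rho Eaa$ is branching of rank $r$. The previous proof gives an $r$-\ET-hard sentence of the form
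\[
\rho\ \exists h\ \big(\forall w\,\alpha(w)\ \wedge\ \text{$h$ offers no complementary literals}\big),
\]
where $\alpha$ tests only tags. Assume that its automata have single initial states. We build $\LimSup$-automata for an equivalent sentence with prefix $\rho Ea$. Reversing the orders of tags and numbers gives $\LimInf$-automata.

\head{Restarts}
Set all old numbers to $0$. Add tags \emph{win}, \emph{lose}, and \emph{loop}, and a \emph{restart letter} $\langle\ell\rangle$ for each literal $2\le\ell\le2n+1$. On $\langle\ell\rangle$, every automaton for $\rho$ returns to its initial state, emitting number $\ell$ and tag loop. A \emph{round} is a finite word that is empty or ends in a restart letter. A new resolver for such an automaton is an independent choice of an old resolver in each round.

The automaton of $h$ has two modes. After any restart letter that does not lead to the sink below, it may start playing.
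\begin{itemize}
\item When \emph{walking} with bound $\ell$, it emits lose and announces the next letter. This must be an old letter or some $\langle\ell'\rangle$ with $\ell'\le\ell$. Reading any other letter than the announced one leads to a sink with tag win. Initially it walks with bound $2n+1$ and announces $\langle2\rangle$.
\item When \emph{playing}, it simulates the old automaton from its initial state. If it reads $\langle\ell\rangle$ where $\ell$ is offered, it takes an \emph{exit}: it emits number $\bar\ell$ and tag loop, and walks with bound $\ell$. Any other restart letter leads to the sink.
\end{itemize}
The new matrix inspects the tag of $h$. It is true for win, false for lose, and equals $\alpha$ for an old tag. For loop, it is true iff the numbers of $h$ and of the first resolver differ.

Suppose that there are infinitely many exits. Walks are bounded by the preceding exit, so the number of the first resolver is the greatest recurring exit literal $\ell$. The number of $h$ is the greatest complement of a recurring exit literal. These agree iff $\bar\ell$ also recurs as an exit.

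\head{If the old sentence is false}
The universal player uses the old winning strategy in every round, and builds $w$ as follows. During walks, follow the announcements. When $h$ starts playing, continue with a word violating $\alpha$ if there is one. Otherwise $h$ offers a complementary pair. Exit with the member of the pair that was not used at the last exit from this pair. The result violates $\alpha$, or walks forever, or has its recurring exits closed under complement. In each case the matrix is false.

\head{If the old sentence is true}
The existential player uses the old winning strategy in every round. This gives an old resolver $h_t$ for each round $t$. Choose a set $V_t$ that contains its offered literals and exactly one literal of each pair. We show that the player can confine all play to rounds with the same set $V_t$.

An \emph{$\ell$-extension} of a round is a round obtained by appending a possibly empty word whose restart letters are at most $\ell$. Let $G_1(V)=\{t\mid V_t=V\}$. For $\ell\ge2$, let $G_\ell(V)$ consist of the rounds all of whose $\ell$-extensions have an $\ell$-extension in $G_{\ell-1}(V)$. This set is closed under $\ell$-extensions.

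Every round has an $\ell$-extension in some $G_\ell(V)$. This is trivial for $\ell=1$. Suppose that it holds for $\ell-1$ but fails for $\ell$ at some round. For each of the finitely many $V$ in turn, pass to an $\ell$-extension that has no $\ell$-extension in $G_{\ell-1}(V)$. The final round contradicts the statement for $\ell-1$.

Now $h$ walks into some $G_{2n+1}(V)$. Keeping this $V$, it walks from $G_\ell(V)$ into $G_{\ell-1}(V)$ by an $\ell$-extension, for $\ell=2n+1,\dots,2$. It reaches a round $t$ that lies in all the sets $G_\ell(V)$, and plays $h_t$. After an exit $\ell$, the new round still lies in $G_{\ell'}(V)$ for all $\ell'\ge\ell$. So $h$ can repeat the descent from $\ell$ within its bound. All walks are finite, all exits lie in $V$, and every final round of play satisfies $\alpha$. Hence the matrix holds on every word.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
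\emph{Item 1.} Since NL is closed under complement, let the sentence be existential. Guess all values, as pointers to weights. A fixed Presburger relation is recognized by a finite automaton on binary digits, so the matrix can be evaluated in logarithmic space. Then guess the words and runs letter by letter, making the runs of one resolver agree for as long as their words agree. Verifying the values is a nonemptiness test for an NBA whose states have logarithmically many bits. Graph reachability gives hardness.

\emph{Item 2, upper bounds.} Merge the resolvers into one resolver of the product automaton. The sentence holds iff, for some candidate sets of colors $P'\subseteq P$, there is a resolver under which all colors lie in $P$ and all colors of $P'$ occur. For empty $\tau$, we choose colors for the leading word variables. They form $P'$, and $P$ consists of the colors that satisfy the matrix together with them. For nonempty $\tau$, we take any $P'=P$ over which the word quantifiers make the matrix true.

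Compute the region $W$ from which the resolver can force a color in $P$. This game is in \PS, and it is a parity game if $j=1$. For tame inputs, the DPA from the proof of Proposition~\ref{prop:upper} turns it into a parity game with boundedly many priorities, which is solvable in polynomial time.

By prefix-independence, a suitable resolver stays in $W$. One witness word per color of $P'$ gives a tree with at most $2|P'|$ unbranched segments. Guess its shape and the transitions at its branching nodes. Check in polynomial time that the segments can be filled by paths in $W$, with the required colors on the infinite ones. Conversely, such a tree extends to a suitable resolver by playing a winning strategy off the tree. All guesses have polynomial length. They can be enumerated in polynomial time if $\tau$ is empty or there are boundedly many weights. With (F3), this gives all the upper bounds.

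\emph{Item 2, lower bounds.} Take letters as the opponent's moves. Then $Ea$ expresses reachability games, which are \PT-hard. With limit values and the matrix ``the value is even,'' it expresses parity games.

For NP-hardness, take a CNF formula. The first letter names a clause or a variable, and the resolver chooses a literal of the clause or of the variable. It outputs the variable as its number, and the sign and the kind of first letter as its tag. The formula is satisfiable iff some resolver gives no two words opposite literals, which has prefix $Eaa$. Equivalently, under some resolver every literal chosen for a clause is also chosen for a variable, which has prefix $Eae$.

For \PS-hardness of $EEa$, take a quantified CNF formula with variables $x_n,\dots,x_1$, outermost first, where $x_i$ is universal iff $i$ is odd. Repeatedly, the word names a clause, the first resolver announces one of its literals, and the word repeats that literal. The first automaton emits $i$ on $x_i$. A second, one-state automaton emits $i$ on $\neg x_i$. Other weights are $0$. For the two $\LimSup$ values $X,Y$, the matrix is
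\[
X=Y\iff\max(X,Y)\text{ is odd}.
\]
A word that breaks the protocol sends the first automaton to a sink with an even weight above $n$, which satisfies the matrix.

The winner of the quantified formula stores values for the opponent's variables, and computes their own from a winning strategy. An existential winner announces a true literal, and a universal winner names a false clause. If the announced variable is the opponent's, the winner then flips its stored value. Let $i=\max(X,Y)$. If $x_i$ is the opponent's, its announced signs alternate, so $X=Y$. Otherwise its value is eventually constant, since it depends only on larger indices, so $X\ne Y$. In both cases the matrix favors the winner. For $\LimInf$, subtract all weights from a large even number and use $\min$.
\end{proof}

\subsection*{Proofs of Section~\ref{sec:app}}

\begin{proof}[Proof of Theorems~\ref{thm:dom} and~\ref{thm:hyper}]
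\emph{Upper bounds.} Replace the weights by their positions $1,\dots,m$ in the joint order. For weight sequences $x$ and $y$, each comparison has a DPA of polynomial size.
\begin{itemize}
\item For $\limsup x\le\limsup y$, use the priorities $\max(2x_i-1,2y_i)$.
\item For $\liminf x\le\liminf y$, reverse the order and exchange $x$ and $y$.
\item $\liminf x\le\limsup y$ holds iff, for every $c$, infinitely often $x_i<c$ or $y_i\ge c$. A counter cycling through all $c$ checks this.
\item $\limsup x\le\liminf y$ fails iff, for every $c$, infinitely often $x_i>c$ or $y_i<c$. Again a counter suffices.
\end{itemize}
A tree automaton of polynomial size reads $f$, guesses $g$, and runs one such DPA on all branches, or two for equality. Its acceptance condition is a conjunction of at most two parity conditions. So Pathfinder has a Rabin objective and needs only positional strategies, by (F3). An NBA of polynomial size recognizes the branches on which some sequence of transitions compatible with such a strategy is accepting. As in the proof of Lemma~\ref{lem:width}(a), we obtain an NPTA of exponential size for the resolvers $f$ that have no matching $g$. Its emptiness is decided in \ET.

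\emph{Lower bounds.} Use the designs from the proof of Proposition~\ref{prop:lower}, with $k=1$ and $M$ alternating, and put one fixed letter before all transcripts. Both automata have two sinks, of weights $0$ and $1$. Transitions into a sink carry its weight. All other transitions have weight $1$ for $\Inf$, and $0$ otherwise.

The resolver of $\A$ announces a design. The automaton enters sink $0$ when the word leaves the design, and sink $1$ at the end of a transcript. The resolver of $\B$ announces the choice letters, and may guess a defect, which the automaton verifies. It enters sink $1$ when it reads the unannounced choice letter or confirms a defect. Otherwise it enters sink $0$ at the end of the last frame.

If $M$ accepts, let $f$ announce a design without defects. For every $g$, a word following both sets of announcements has $\A^f(w)=1$ and $\B^g(w)=0$. If $M$ rejects, the design of every $f$ has a defect. Let $g$ announce the choices leading to it and confirm it. Every word reaches this defect, disobeys $g$, or leaves the design. So $\B^g(w)=1$ or $\A^f(w)=0$. Thus $\A\trianglelefteq\B$ iff $M$ rejects.

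This argument does not use the value of runs that avoid the sinks. For Theorem~\ref{thm:hyper}, give all transitions outside the sinks weight $1$, so that $\Inf$, $\LimInf$, and $\LimSup$ agree. Obtain $\B'$ by allowing $\B$ to move to sink $0$ at any time. If $\A^f\le\B^g$, follow $g$ and move to sink $0$ when $f$ does; this realizes $\A^f$ in $\B'$. Conversely, every resolver of $\B'$ is dominated by one of $\B$. Hence $H_\A\subseteq H_{\B'}$ iff $\A\trianglelefteq\B$. Exchanging the weights $0$ and $1$ in both automata gives the case of $\Sup$.
\end{proof}

\end{document}
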